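\documentclass[reqno, 10pt]{amsart}

\usepackage[top=4cm, bottom=3.5cm, left=3.5cm, right=3.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title[Dilute Bose Gas with Small Negative Potential]{A Short Proof of the Energy
Lower Bound for a Dilute Bose Gas with Small Negative Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
J.~O.~Lee proved that the lower bound $4\pi a\rho N$ for the ground state energy
of a three dimensional dilute Bose gas remains valid when a small attractive part
is added to a repulsive pair potential. We give a short, self-contained proof of
this theorem, with relative error $O(\rho^{1/11})$. The argument takes place on
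the whole torus. It uses no division into cells and no perturbation theory, and
it does not rely on the corresponding theorem for non-negative potentials.
\end{abstract}

\maketitle

\section{Introduction}

At low density $\rho$, the ground state energy per particle of a Bose gas is
$4\pi a\rho$ to leading order, where $a$ is the scattering length. The upper
bound goes back to Dyson \cite{D} and the lower bound to Lieb and Yngvason
\cite{LY}. The next term of the expansion is now also known \cite{YY, FS}.

These results concern repulsive interactions. Lee \cite{L} extended the leading
order lower bound to potentials with a small negative part. Yin \cite{Y} gave a
second proof, which has a better error term and also admits wells that are deep
but narrow. A recent account \cite{RT} lists these two works as the known results
for dilute gases with partly negative potentials. Our purpose is to prove Lee's
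theorem in a simpler way.

Place $N$ Bosons in the torus $\T=\R^3/(L\mathbb{Z})^3$ and put $\rho=N/L^3$. The
Hamiltonian is
\begin{equation}\label{H}
H=T+\sum_{i<j}V(x_i-x_j),\qquad T=-\sum_{i=1}^N\Delta_i .
\end{equation}
Here $V$ is continuous and radial, and it vanishes for $|x|\ge R_1$, where
$R_1<L/2$. On the torus, $|x|$ is the distance from $x$ to $0$.

\begin{defn}[Ground state energy and scattering length]
a) $E(N,\T,V)$ is the infimum of $\langle\psi,H\psi\rangle$ over smooth,
symmetric, normalized functions $\psi$ on $\T^N$.

b) Let $f$ be the regular radial solution of $-\Delta f+\frac12Vf=0$ on $\R^3$
with $f(0)=1$. For $|x|\ge R_1$ it has the form $\alpha-\beta/|x|$. The
scattering length of $V$ is $a=\beta/\alpha$.
\end{defn}

The proof in \cite{LY} cuts the system into cells, applies Temple's inequality in
each cell, and discards the interaction between cells. The last step is not
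allowed when $V$ takes negative values. Lee gets around this by averaging over
shifted grids on three length scales, with perturbation theory on two of them.
Yin splits $H$ into a part describing isolated pairs, which he treats by the
method of \cite{LY}, and a remainder, which he shows to be non-negative by
averaging over partitions of the particles into two groups. We shall use no
cells at all. As in \cite{L}, collapse is excluded by the following hypothesis.

\begin{defn}[Stability \cite{R}]
A pair potential $V_0$ is called stable, with constant $B\ge0$, if every finite
family of points $x_1,\dots,x_n\in\R^3$ satisfies
\begin{equation}\label{stable}
\sum_{i<j}V_0(x_i-x_j)\ge -Bn .
\end{equation}
\end{defn}

\begin{thm}\label{main}
Let $V_1,V_2\ge0$ be continuous radial functions that vanish for $|x|\ge R_1$,
and suppose that $V_0=V_1-V_2$ is stable. Then there are constants
$\lambda_0,\rho_0,C_0>0$ with the following property. If $0\le\lambda\le\lambda_0$
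and $a$ is the scattering length of $V=V_1-\lambda V_2$, then
\begin{equation}
E(N,\T,V)\ge4\pi a\rho N\big(1-C_0\rho^{1/11}\big)
\end{equation}
whenever $\rho\le\rho_0$ and $N\ge8\rho^{-1/11}$.
\end{thm}

\begin{rem}
This contains the main theorem of \cite{L}, in which $V_1$ and $V_2$ live on
opposite sides of a sphere and the exponent is any $\epsilon<1/31$. The exponent
in \cite{Y} is $1/17$. We do not treat the deep wells of \cite{Y}. A matching
upper bound in the thermodynamic limit is \cite[Theorem 1]{Y}. The case $V_2=0$
gives a proof of the Lieb--Yngvason bound for continuous potentials of finite
range.
\end{rem}

\begin{rem}
Several ideas are borrowed. Lemma \ref{dyson} is Dyson's lemma \cite{D, LY}. The
decomposition \eqref{split} is Lee's, as is the non-negativity of $H$. The bound
of $T$ by $H$ appears in \cite{JP}, where it is derived from \cite{Y}. The plan of
separating isolated pairs from a non-negative remainder is Yin's, and our sets
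$J_i$ encode his cutoff; see also \cite{LSS, LeeYin}. An a priori bound on the
number of particles with a close neighbor is used for fermions in \cite{LSS},
maximal separated families are used in \cite{S}, and a potential is softened in
several stages in \cite{NRT}. The last step is Onsager's inequality \cite{O}. The
simplification comes from two places. The remainder is handled by applying
\eqref{stable} to a single subset of the particles (Lemma \ref{soft}), and the
cell method is replaced by a translation estimate (Lemma \ref{spread}).
\end{rem}

\begin{rem}
If $V_1\equiv0$, then \eqref{stable} for $n$ points at $0$ and $n$ points at $x$
gives $n^2V_2(x)\le2Bn$ for every $n$. Hence $V\equiv0$, $a=0$, and the theorem
is trivial. From now on $V_1\not\equiv0$. We write $D(y,r)$ for the open ball of
center $y$ and radius $r$, and $D_r=D(0,r)$. Operator inequalities are meant as
inequalities of quadratic forms on smooth functions, which need not be symmetric.
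The letter $C$ stands for constants depending only on $V_1$ and $R_1$.
\end{rem}

\section{Outline of the Proof}

We use two lengths $R$ and $\ell$ with $R\ll\rho^{-1/3}\ll\ell\ll R^{3/2}$.

\medskip
\emph{Step 1: A priori bounds. (Theorem \ref{apriori}.)}

A Poincar\'e inequality and stability show that $H$ controls both $T$ and the
number of particles that have a close neighbor. In particular $H\ge0$.

\medskip
\emph{Step 2: Passing to a soft potential. (Lemmas \ref{dyson} and \ref{soft}.)}

We let one particle move and freeze the others. Around each frozen particle that
is isolated on the scale $R$, Dyson's lemma replaces $\frac12V$ by a non-negative
potential of range $R$ and integral $4\pi a$. The remaining frozen particles
contribute a non-negative amount in total.

\medskip
\emph{Step 3: Spreading the soft potential. (Lemma \ref{spread}.)}

The soft potential felt by the moving particle is at most of order $R^{-3}$.
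Translating it by a distance of order $\ell$ therefore costs only a small
fraction of the energy. Averaging over translations increases its range to
$\ell$.

\medskip
\emph{Step 4: Conclusion. (Theorem \ref{main}.)}

We choose the average so that the new potential is a convolution square. Since
its range exceeds the mean particle distance, the Schwarz inequality gives the
lower bound for each configuration separately. The error due to particles that
are not isolated is controlled by Step 1.

\section{Nonnegativity of the Energy}

For a configuration $x_1,\dots,x_N\in\T$, let
\[
n_r=\#\{i:\ |x_i-x_j|<r\text{ for some }j\ne i\}.
\]
The aim of this section is the following.

\begin{thm}\label{apriori}
There are constants $K,\lambda_0>0$ such that, for $0\le\lambda\le\lambda_0$,
$R_1\le r\le L/4$ and every $N$,
\begin{equation}
0\le T\le2H,\qquad n_r\le2Kr^3H .
\end{equation}
\end{thm}

We begin with a one-particle inequality. For a finite family $Y$ of points, with
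repetitions allowed, put $Y_r=\bigcup_{y\in Y}D(y,r)$ and
\[
q_Y(\phi,\Omega)=\int_\Omega\Big(|\nabla\phi(x)|^2
+\frac12\sum_{y\in Y}V_1(x-y)|\phi(x)|^2\Big)dx .
\]

\begin{lem}\label{cover}
There is a constant $K$, depending only on $V_1$ and $R_1$, with the following
property. Let $r\ge R_1$, and let $Y$ be a finite family in $\R^3$, or in $\T$
with $L\ge4r$. Then, for all $\phi\in H^1(Y_{2r})$,
\begin{equation}
\int_{Y_r}|\phi|^2\le Kr^3\,q_Y(\phi,Y_{2r}).
\end{equation}
\end{lem}

\begin{proof}
First consider one ball $D=D(y,2r)$. Write $q=q_{\{y\}}(\phi,D)$ and let $m$ be
the mean of $\phi$ over $D$. The Poincar\'e--Sobolev inequality
\cite[Chapter 8]{LL} states that
$\|\phi-m\|_{L^6(D)}\le C\|\nabla\phi\|_{L^2(D)}$, and by scaling the constant
does not depend on $r$. Together with H\"older's inequality it gives
\[
|m|^2\int V_1\le2\int_DV_1(x-y)|\phi(x)|^2dx
+2\|V_1\|_{3/2}\|\phi-m\|_{L^6(D)}^2\le Cq .
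\]
Since $\int V_1>0$ and $r\ge R_1$, we obtain
\begin{equation}\label{oneball}
\int_D|\phi|^2\le|D|\,|m|^2+|D|^{2/3}\|\phi-m\|_{L^6(D)}^2\le Cr^3q .
\end{equation}

Now choose a maximal subfamily $Y'$ of $Y$ whose points have mutual distances at
least $r$. By maximality, the balls $D(y,2r)$, $y\in Y'$, cover $Y_r$. A point
$x$ lies in at most $5^3$ of them, because the corresponding balls $D(y,r/2)$ are
disjoint and contained in $D(x,5r/2)$. Summing \eqref{oneball} over $y\in Y'$ and
using $V_1\ge0$ proves the lemma.
\end{proof}

We now fix
\begin{equation}\label{lambda}
\lambda_0=\frac{1}{2+4BKR_1^3}
\end{equation}
and assume $0\le\lambda\le\lambda_0$ for the rest of the paper. Then
$1-\lambda-2\lambda BKR_1^3\ge\frac12$, so Lemma \ref{cover} with $r=R_1$ yields
\begin{equation}\label{absorb}
(1-\lambda)\,q_Y(\phi,\Omega)-2\lambda B\int_{Y_{R_1}}|\phi|^2
\ge\frac12\,q_Y(\phi,\Omega)\qquad\text{for open }\Omega\supset Y_{2R_1}.
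\end{equation}
Stability enters through the identity
\begin{equation}\label{split}
V=(1-\lambda)V_1+\lambda V_0 .
\end{equation}
Taking $n=2$ in \eqref{stable} shows that $V_0\ge-2B$. Also, \eqref{stable} holds
for points of $\T$ with the same $B$. Indeed, lift the points to $[0,L)^3$ and
take their translates by $Lp$, $p\in\{1,\dots,k\}^3$. These $nk^3$ points of
$\R^3$ have energy $k^3\sum_{i<j}V_0(x_i-x_j)+O(k^2)$. Apply \eqref{stable} to
them, divide by $k^3$, and let $k\to\infty$.

\begin{proof}[Proof of Theorem \ref{apriori}]
Let $H_1=T+\sum_{i<j}V_1(x_i-x_j)$. Apply Lemma \ref{cover} in the variable $x_i$
with $Y=(x_j)_{j\ne i}$, integrate over the other variables, and sum over $i$.
This gives $n_r\le Kr^3H_1$.

Only the $n_{R_1}$ particles that have a neighbor at distance less than $R_1$
contribute to $\sum_{i<j}V_0(x_i-x_j)$. By stability applied to these particles,
the sum is at least $-Bn_{R_1}$. Hence, by \eqref{split} and \eqref{lambda},
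\[
H\ge(1-\lambda)H_1-\lambda Bn_{R_1}\ge(1-\lambda-\lambda BKR_1^3)H_1
\ge\frac12H_1 .
\]
Since $H_1\ge T$ and $Kr^3H_1\ge n_r$, both claims follow.
\end{proof}

\section{Lower Bound of the Energy}

Throughout this section $2R_1\le R\le L/8$, and $\mu$ is the uniform probability
density on the shell $R/2<|x|<R$. Thus $0\le\mu\le R^{-3}$. We first check that
Dyson's lemma holds for $V$.

\begin{lem}\label{dyson}
The scattering length satisfies $0<a<R_1$, and for smooth $\phi$,
\begin{equation}
\int_{D_R}\Big(|\nabla\phi|^2+\frac12V|\phi|^2\Big)
\ge4\pi a\int_{D_R}\mu|\phi|^2 .
\end{equation}
\end{lem}

\begin{proof}
We work in $\R^3$ and put $Q_r(\phi)=\int_{D_r}(|\nabla\phi|^2+\frac12V|\phi|^2)$.
By \eqref{split}, the bound $V_0\ge-2B$, and \eqref{absorb} with $Y=\{0\}$,
\begin{equation}\label{positive}
Q_s(\phi)\ge\frac12\,q_{\{0\}}(\phi,D_s)>0
\qquad\text{for }s\ge2R_1\text{ and }0\ne\phi\in H^1(D_s).
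\end{equation}
Integration by parts gives $Q_r(f)=4\pi r^2f(r)f'(r)$ for every $r>0$. If $f$
vanished at some radius $r$, the function $f1_{D_r}$ would contradict
\eqref{positive}. Hence $f>0$. Next, $0<Q_R(f)=4\pi\beta f(R)$ shows that
$\beta>0$, and $f(R_1)>0$ shows that $\alpha>\beta/R_1$. Thus $0<a<R_1$.

Let $R_1\le r\le R$. We integrate the identity
\[
|\nabla\phi|^2=f^2|\nabla(\phi/f)|^2+\nabla f\cdot\nabla(|\phi|^2/f)
\]
over $D_r$ and use $\Delta f=\frac12Vf$. Since $V=0$ outside $D_r$ and
$f'(r)/f(r)=a/(r(r-a))\ge a/r^2$, we get
\[
Q_R(\phi)\ge Q_r(\phi)
=\int_{D_r}f^2|\nabla(\phi/f)|^2+\frac{f'(r)}{f(r)}\int_{|x|=r}|\phi|^2dS
\ge\frac{a}{r^2}\int_{|x|=r}|\phi|^2dS .
\]
Multiply by $4\pi r^2\mu(r)$ and integrate over $R/2<r<R$.
\end{proof}

For each $i$, we divide the other indices into those of isolated particles,
\[
J_i=\{j\ne i:\ |x_j-x_k|\ge2R\text{ for all }k\ne i,j\},
\]
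and the rest, $M_i=\{j\ne i:\ j\notin J_i\}$. These sets do not depend on $x_i$,
and the balls $D(x_j,R)$, $j\in J_i$, are disjoint. For a function $F$ on $\T$,
put
\[
W_F=\sum_{i=1}^N\sum_{j\in J_i}F(x_i-x_j).
\]

\begin{lem}\label{soft}
We have $H\ge4\pi a\,W_\mu$.
\end{lem}

\begin{proof}
Given a configuration, let $S$ be the set of those $i$ for which $|x_i-x_k|<R_1$
for some $k\in M_i$. We claim that
\begin{equation}\label{cluster}
\frac12\sum_{i=1}^N\sum_{j\in M_i}V_0(x_i-x_j)
=\frac12\sum_{i\in S}\sum_{j\ne i}V_0(x_i-x_j)\ge-2B|S| .
\end{equation}
If $i\notin S$, the inner sum on the left vanishes. If $i\in S$ and $j\in J_i$,
then $|x_i-x_j|\ge2R-R_1\ge R_1$, so $V_0(x_i-x_j)=0$. This proves the equality.

In the middle expression, the terms with $j\in S$ add up to at least $-B|S|$, by
stability applied to $(x_i)_{i\in S}$. Consider a nonzero term with $j\notin S$.
Then $|x_i-x_j|<R_1$, and $j\notin S$ forces $i\in J_j$. This says that $j$ is the
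only index other than $i$ with $|x_i-x_j|<2R$. So each $i\in S$ has at most one
such term, and that term is at least $\frac12(-2B)=-B$. This proves
\eqref{cluster}.

Using \eqref{split} for the terms with $j\in M_i$, and then \eqref{cluster}, we
find $H\ge\sum_ih_i$, where
\[
h_i=-\Delta_i+\frac12\sum_{j\in J_i}V(x_i-x_j)
+\frac{1-\lambda}{2}\sum_{j\in M_i}V_1(x_i-x_j)-2\lambda B\,1(i\in S).
\]
Fix $i$ and all variables other than $x_i$, and let $\phi$ be the wave function
as a function of $x_i$. Put $Y=(x_j)_{j\in M_i}$. Then $i\in S$ exactly when
$x_i\in Y_{R_1}$. The disjoint balls $D(x_j,R)$, $j\in J_i$, do not meet
$Y_{2R_1}$, because $R+2R_1\le2R$. Distributing the kinetic energy among these
sets gives
\begin{align*}
\langle\phi,h_i\phi\rangle\ge{}&\sum_{j\in J_i}\int_{D(x_j,R)}
\Big(|\nabla\phi(x)|^2+\frac12V(x-x_j)|\phi(x)|^2\Big)dx\\
&+(1-\lambda)\,q_Y(\phi,Y_{2R_1})-2\lambda B\int_{Y_{R_1}}|\phi|^2 .
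\end{align*}
The second line is non-negative by \eqref{absorb}. By Lemma \ref{dyson}, the
first line is at least $4\pi a\sum_{j\in J_i}\int\mu(x-x_j)|\phi(x)|^2dx$.
Integrate over the other variables and sum over $i$.
\end{proof}

Next we increase the range of the soft potential. All convolutions are taken on
$\T$.

\begin{lem}\label{spread}
Let $\sigma$ be a probability density on $\T$ supported in $|h|\le3\ell$, and let
$0<\eta\le1$. Then
\begin{equation}
W_{\mu*\sigma}\le(1+\eta)W_\mu+\frac{18\ell^2}{\eta R^3}\,T .
\end{equation}
\end{lem}

\begin{proof}
Again fix $i$ and all variables other than $x_i$, and let $\phi$ be as above. Put
$w(x)=\sum_{j\in J_i}\mu(x-x_j)$. The summands have disjoint supports, so
$0\le w\le R^{-3}$. We have
\[
|\phi(x+h)|^2\le(1+\eta)|\phi(x)|^2+\frac2\eta\,|\phi(x+h)-\phi(x)|^2
\]
and $\|\phi(\cdot+h)-\phi\|_2\le|h|\,\|\nabla\phi\|_2$. Therefore
\[
\int(w*\sigma)|\phi|^2=\iint\sigma(h)w(x)|\phi(x+h)|^2\,dx\,dh
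\le(1+\eta)\int w|\phi|^2+\frac{18\ell^2}{\eta R^3}\int|\nabla\phi|^2 .
\]
Integrate over the other variables and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda_0$ from \eqref{lambda}, and set
\[
\eta=\rho^{1/11},\qquad R=\rho^{-10/33},\qquad\ell=\rho^{-4/11},
\]
so that
\begin{equation}\label{scales}
\rho R^3=\eta,\qquad\ell^{-3}=\rho\eta,\qquad\ell^2R^{-3}=\eta^2 .
\end{equation}
Choose $\rho_0\le1$ so small that $2R_1\le R\le\ell/4$ for $\rho\le\rho_0$. The
assumption on $N$ says that $L\ge2\ell$, and hence $R\le L/8$.

Let $g$ be the uniform probability density on $D_\ell$, and put $\nu=\mu*g$ and
$U=\nu*\nu$. Both are even probability densities, and
$U(0)\le\|g\|_\infty\le\ell^{-3}$. Given a configuration, let $I$ be the set of
those $i$ for which $|x_i-x_k|\ge2R$ for all $k\ne i$. Then $|I|=N-n_{2R}$, and
$j\in J_i$ whenever $i,j\in I$ are distinct. By the Schwarz inequality,
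\[
W_U+NU(0)\ge\sum_{i,j\in I}U(x_i-x_j)
=\int_\T\Big(\sum_{i\in I}\nu(z-x_i)\Big)^2dz
\ge\frac{|I|^2}{L^3}\ge\rho N-2\rho\,n_{2R}.
\]
In view of \eqref{scales}, this gives
\begin{equation}\label{onsager}
(1-\eta)\rho N\le W_U+2\rho\,n_{2R}.
\end{equation}

Now $U=\mu*\sigma$, where $\sigma=\mu*g*g$ is supported in
$|h|\le R+2\ell\le3\ell$. We apply Lemma \ref{spread} to \eqref{onsager}, and then
use Lemma \ref{soft} and Theorem \ref{apriori} with $r=2R$. With \eqref{scales}
and $0<a<R_1$, we obtain
\begin{align*}
4\pi a\rho N(1-\eta)
&\le(1+\eta)\,4\pi aW_\mu+72\pi a\eta\,T+8\pi a\rho\,n_{2R}\\
&\le\big(1+\eta+144\pi a\eta+128\pi aK\eta\big)H\le(1+C\eta)H .
\end{align*}
Since $(1-\eta)/(1+C\eta)\ge1-(C+1)\eta$, the theorem follows with $C_0=C+1$.
\end{proof}

\end{document}
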